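# A short proof of existence for quasistatic viscoelasticity with self-contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krömer and Roubíček proved that quasistatic Kelvin–Voigt viscoelasticity of second grade has weak solutions that respect the Ciarlet–Nečas condition, with a reaction force supported on the self-contact set. We give a short proof that uses only textbook results. Contact is handled by one inequality: the residual of a time step, applied to a test function, is bounded by the jump of that function between touching points. The proof needs no multiplier theorem, no normals or tangent cones, and no compactness theory for contact forces. It works on Lipschitz domains, yields a measure as the reaction force, and does not require uniform convexity of the second-gradient energy.

## 1. Statement and context

### The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$. Let $\Gamma_D\subset\Gamma$ have positive surface measure. Put $\Gamma_N=\Gamma\setminus\Gamma_D$, $I=[0,T]$ and $Q=I\times\Omega$. Unless indicated otherwise, function spaces consist of $\mathbb R^d$-valued maps on $\Omega$, and $(\cdot,\cdot)$ is the $L^2$ product.

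Fix $p>d$, $s>1$, $q\ge pd/(p-d)$ and $\alpha>0$. We assume:

**(H1)** $\varphi:\mathrm{GL}^+(d)\to\mathbb R$ is $C^1$, and $\varphi(F)\ge\alpha|F|^s+\alpha(\det F)^{-q}$.

**(H2)** $\mathscr H:\mathbb R^{d\times d\times d}\to\mathbb R$ is convex and $C^1$, with $\alpha|G|^p\le\mathscr H(G)\le C(1+|G|^p)$ and $|\mathscr H'(G)|\le C(1+|G|^{p-1})$.

**(H3)** $\mathbb D(F)=\hat{\mathbb D}(F^\top F)$ is a symmetric linear operator on symmetric matrices, bounded and continuous in $F$, with $\mathbb D(F)A:A\ge\alpha|A|^2$.

**(H4)** $f\in H^1(I;L^2)$. The initial state $y_0\in W^{2,p}$ satisfies $y_0=\mathrm{id}$ on $\Gamma_D$, $\min_{\overline\Omega}\det\nabla y_0>0$, and the Ciarlet–Nečas condition [4]
$$\int_\Omega\det\nabla y\,dx\le \operatorname{meas}y(\Omega).\tag{CN}$$

Define
$$V=\{z\in W^{2,p}:z=0\text{ on }\Gamma_D\},\qquad E(y)=\int_\Omega\varphi(\nabla y)+\mathscr H(\nabla^2y)\,dx,$$
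$$e_y(v)=\nabla y^\top\nabla v+\nabla v^\top\nabla y,\qquad a_y(v,z)=\int_\Omega\mathbb D(\nabla y)e_y(v):e_y(z)\,dx.$$
The *residual* of a motion $y$ is the functional $R(t)\in V^*$ given by
$$\langle R,z\rangle=a_y(\dot y,z)+\int_\Omega\varphi'(\nabla y):\nabla z+\mathscr H'(\nabla^2y)\cdot\nabla^2z\,dx-(f,z).$$
Its self-contact set is
$$S_t=\{x\in\Gamma_N:\ y(t,x)=y(t,x')\text{ for some }x'\in\overline\Omega\setminus\{x\}\}.$$
The trace space $W^{2-1/p,p}(\Gamma_N)$ consists of the restrictions to $\Gamma_N$ of maps in $W^{2,p}$, with the quotient norm.

**Theorem.** *Assume (H1)–(H4). There are $y\in C_w(I;W^{2,p})\cap H^1(I;H^1)$ and finite $\mathbb R^d$-valued measures $\mu_t$ with the following properties.*

1. *$y(0)=y_0$ and $\min_{\overline Q}\det\nabla y>0$. For every $t$, the map $y(t)$ satisfies (CN) and equals the identity on $\Gamma_D$.*
2. *For a.e. $t$, the measure $\mu_t$ is concentrated on $S_t$, and*
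$$\langle R(t),z\rangle=\int z\cdot d\mu_t\qquad\text{for all }z\in V.\tag{1}$$
3. *The total variation of $\mu_t$ is bounded by a function in $L^2(I)$. The map $\mathfrak s:t\mapsto\mu_t$ belongs to $L^2(I;W^{2-1/p,p}(\Gamma_N)^*)$.*

Inserting time-dependent test functions in (1) and integrating shows that $(y,\mathfrak s)$ is a weak solution in the sense of [6, Definition 2.1]. Thus the theorem contains [6, Theorem 3.1].

Two of our hypotheses are tacit in [6].

- Condition (CN) for $y_0$ is used there in the first time step. It is necessary for existence, by Lemma 1 below and continuity at $t=0$.
- Positive measure of $\Gamma_D$ is used there for Korn's inequality. Some clamping is necessary. If $\Gamma_D=\emptyset$ and $y_0=\mathrm{id}$, there is no contact for small $t$, and constant test functions force $\int_\Omega f(t)\,dx=0$ for those $t$.

### Previous proofs

Krömer and Roubíček [6] treat smooth domains and assume in addition that $\mathscr H'$ is uniformly monotone. Building on the contact-free theory of Mielke and Roubíček [8], they discretise in time. At each step they apply the static multiplier theorem of Palmer and Healey [12]. They prove strong convergence away from the contact set and absorb the remaining defect into the reaction force, which they obtain as a distribution. They also import the determinant bound of Healey and Krömer [5] and the Korn inequality of Neff and Pompe [9, 13].

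The strongest results I know are due to Češík, Gravina and Kampschulte. They obtain a measure-valued force, and they also treat inertia, obstacles and energy inequalities, which are not considered here. For $C^{1,\gamma}$ boundaries, their quasistatic proof [1, §§3–4] rests on the geometry of the normals at contact, a description of the admissible test functions, and a compactness theorem for contact forces. For Lipschitz boundaries [2, §§3–6], it uses regular tangent cones and convexified normal cones. The static Lipschitz case is due to Palmer [11].

### What is new

The contribution is the proof. The contact analysis in the works above is replaced by the *jump inequality*
$$|\langle R,z\rangle|\le C\,\|R\|_{V^*}\max_{y(x)=y(x')}|z(x)-z(x')|$$
for the residual of each time step. It is proved from scratch in Section 3. Its right-hand side has two useful features.

- It contains no derivatives of $z$. We can therefore test with the difference between the approximate solution and its limit on all of $\Omega$. No cut-off is needed, and no defect term appears.
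- The maximum is upper semicontinuous in $y$. The estimate therefore passes to the limit, where it says that the residual is a measure carried by the contact set. We never construct discrete contact forces or approximate admissible test functions.

As a by-product, uniform monotonicity of $\mathscr H'$ is not needed. Neither is the strong-convergence axiom (E.6) of [1, 2].

Several ingredients are borrowed. Controlling a contact force by an inward-pointing variation is an idea from [12, 1]. Local bi-Lipschitz bounds, and shrinking the reference domain to remove contact, appear in [7]. The determinant argument in Lemma 1 is that of [5]. Lemma 2 follows the usual proof of Korn's inequality in curvilinear coordinates [3]. We prove everything we need from these sources.

Besides basic Sobolev space theory, measure theory and functional analysis, we use only Korn's classical inequality on bounded Lipschitz domains [10],
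$$\|u\|_{H^1}\le C\big(\|\nabla u+\nabla u^\top\|_{L^2}+\|u\|_{L^2}\big),\tag{2}$$
and the fact that a field with skew gradient on a connected open set is affine.

## 2. Deformations of bounded energy

Put $\gamma=1-d/p$. Maps in $W^{2,p}$ extend boundedly to $C^{1,\gamma}(\mathbb R^d)$. Hence Lipschitz and Taylor estimates hold between any two points of $\overline\Omega$, and $W^{2,p}$ embeds compactly in $C^1=C^1(\overline\Omega)$.

If $y\in C^1$ and $\det\nabla y>0$, then (CN) is equivalent to injectivity on $\Omega$. Indeed, by the area formula, (CN) says that the set of points with at least two preimages in $\Omega$ is null. This set is open because $y$ is an open map, so it is null only if it is empty. We therefore work with
$$\mathcal A=\{y\in\mathrm{id}+V:\ \det\nabla y>0\text{ on }\overline\Omega,\ y\text{ injective on }\Omega\},\qquad \mathcal K_M=\{y\in\mathcal A:E(y)\le M\}.$$
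Every $y\in\mathcal A$ fixes the points of $\Gamma_D$. So Poincaré's inequality, (H1) and (H2) give
$$\|y\|_{W^{2,p}}\le C\big(1+\|\nabla y\|_{L^1}+\|\nabla^2y\|_{L^p}\big)\le C(1+E(y))^\beta,\qquad\beta=\frac1{\min\{s,p\}}<1.\tag{3}$$
In the rest of this section and in Section 3, constants may depend on $M$.

**Lemma 1.** *The set $\mathcal K_M$ is compact in $C^1$. There are $c,r>0$ such that every $y\in\mathcal K_M$ satisfies $\det\nabla y\ge c$ and, for all $x,x'\in\overline\Omega$,*
$$|y(x)-y(x')|\ge c|x-x'|\quad\text{if }|x-x'|\le r,\tag{4}$$
$$|y(x)-y(x')|\ge c\min\{|x-x'|,\operatorname{dist}(x,\Gamma)\}.\tag{5}$$

*Proof.* By (3), the $C^1$-closure of $\mathcal K_M$ is compact, and it is bounded in $W^{2,p}$. For $y$ in this closure, $J=\det\nabla y$ is nonnegative and $\gamma$-Hölder, and $\int_\Omega J^{-q}\le M/\alpha$ by Fatou's lemma. If $J(x_0)=0$ for some $x_0\in\overline\Omega$, then $J(x)^{-q}\ge C^{-1}|x-x_0|^{-\gamma q}$. This function is not integrable, because $\gamma q\ge d$ and $\Omega$ contains a cone with vertex $x_0$. So $J>0$ on $\overline\Omega$.

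By compactness, $\det\nabla y\ge c$ and $|(\nabla y)^{-1}|\le C$ uniformly on $\mathcal K_M$. Taylor's formula, with remainder at most $C|x-x'|^{1+\gamma}$, gives (4).

By continuity, it suffices to prove (5) for distinct $x,x'\in\Omega$. Let $B=B(x,\rho)$, where
$$\rho=\kappa\min\{|x-x'|,\operatorname{dist}(x,\Gamma)\},\qquad\kappa=\min\{1/2,\ r/\operatorname{diam}\Omega\}.$$
The set $y(B)$ is open and its boundary lies in $y(\partial B)$. By (4), it therefore contains $B(y(x),c\rho)$. By injectivity, it does not contain $y(x')$. This proves (5) after replacing $c$ by $c\kappa$.

Finally, let $y_j\in\mathcal K_M$ converge to $y$ in $C^1$, and hence weakly in $W^{2,p}$. Then $y$ satisfies (5), so it is injective on $\Omega$. Also $E(y)\le\liminf E(y_j)$ by convexity of $\mathscr H$. Thus $\mathcal K_M$ is closed. ∎

For $y\in\mathcal A$ let
$$Z(y)=\{x\in\overline\Omega:\ y(x)=y(x')\text{ for some }x'\in\overline\Omega\setminus\{x\}\}.$$
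This set is closed by (4) and lies in $\Gamma$ by (5).

**Lemma 2.** *There is $C$ such that $\|v\|_{H^1}\le C\|e_y(v)\|_{L^2}$ for all $y\in\mathcal K_M$ and $v\in V$.*

*Proof.* The field $u=\nabla y^\top v$ satisfies $\nabla u=\nabla y^\top\nabla v+\sum_iv_i\nabla^2y_i$. The sum is bounded in $L^2$ by $C\|v\|_{L^\ell}$, where $1/\ell=1/2-1/p$. Thus (2) and the bound on $(\nabla y)^{-1}$ give
$$\|v\|_{H^1}\le C\big(\|e_y(v)\|_{L^2}+\|v\|_{L^\ell}\big).\tag{6}$$
Since $p>d$, the embedding $H^1\subset L^\ell$ is compact.

Suppose the lemma fails. Then there are $y_j\to y$ in $\mathcal K_M$ and $v_j\in V$ with $v_j\rightharpoonup v$ in $H^1$, $\|v_j\|_{H^1}=1$ and $e_{y_j}(v_j)\to0$ in $L^2$. The limit satisfies $e_y(v)=0$ and has zero trace on $\Gamma_D$. By (6), it is nonzero.

The equation $e_y(v)=0$ says that $v\circ y^{-1}$ has skew gradient on the connected open set $y(\Omega)$. Hence $v=Ay+b$ with $A$ skew, and $Ax+b=0$ for a.e. $x\in\Gamma_D$. A nonzero skew matrix has rank at least two, while $\Gamma_D$ has positive $(d-1)$-dimensional measure. So $A=0$ and $b=0$, a contradiction. ∎

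## 3. The jump inequality

For continuous $y$ and $z$ define
$$[z]_y=\max\{|z(x)-z(x')|:\ x,x'\in\overline\Omega,\ y(x)=y(x')\}.$$
Pairs with $x=x'$ are allowed, so the maximum is over a nonempty compact set. This is a seminorm in $z$. It is at most $2\|z\|_\infty$, and it vanishes if $z=0$ on $Z(y)$. Taking convergent subsequences of maximising pairs shows that
$$\limsup_j\,[z]_{y_j}\le[z]_y\qquad\text{if }y_j\to y\text{ uniformly}.\tag{7}$$

Let $X=\{z\in C(\overline\Omega):z=0\text{ on }\Gamma_D\}$, with the supremum norm. Cutting off near $\overline{\Gamma_D}$ and mollifying shows that $V$ is dense in $X$. Put $h(x)=\operatorname{dist}(x,\Gamma_D)$.

Fix a continuous field $\nu:\overline\Omega\to\mathbb R^d$ and $\varepsilon_0>0$ such that
$$B(x+\varepsilon\nu(x),\varepsilon)\subset\Omega\qquad\text{for all }x\in\overline\Omega,\ 0<\varepsilon<\varepsilon_0.\tag{8}$$
If $\Gamma$ is $C^1$ with outer normal $\mathbf n$, any continuous $\nu$ with $\nu\cdot\mathbf n<-1$ on $\Gamma$ will do.

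If $\Gamma$ is only Lipschitz, cover $\overline\Omega$ by finitely many open sets, on each of which a constant vector $\nu_i$ satisfies (8). Put $\nu=\sum\theta_i\nu_i$ for a subordinate partition of unity with compact supports. For $|b|<1$, the point $x+\varepsilon(\nu(x)+b)$ is reached from $x$ by the successive steps $\varepsilon\theta_i(x)(\nu_i+b)$. For small $\varepsilon$, uniformly in $x$, each nonzero step starts in the corresponding open set and so ends in $\Omega$. This gives (8).

Call $v\in V$ *feasible at* $y\in\mathcal A$ if $y+\varepsilon v\in\mathcal A$ for all small $\varepsilon>0$. The field $h\,\nabla y\,\nu$ is the velocity with which the deformed body retreats into itself while $\Gamma_D$ stays fixed. The next lemma says that every velocity with nearly the same jumps is feasible.

**Lemma 3.** *There is $\delta>0$ such that $v\in V$ is feasible at $y\in\mathcal K_M$ whenever $[v-h\,\nabla y\,\nu]_y<\delta$.*

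*Proof.* Let $L>0$ be a common Lipschitz constant of the maps $y-\mathrm{id}$, $y\in\mathcal K_M$. These maps vanish on $\Gamma_D$, so $|y(x)-x|\le Lh(x)$. Put $\delta=cr/(2L)$ and $u=v-h\,\nabla y\,\nu$.

Suppose that $v$ is not feasible. The determinant stays positive for small $\varepsilon$, so injectivity must fail. Thus, along a sequence $\varepsilon\downarrow0$, there are $x_\varepsilon\ne x'_\varepsilon$ with
$$(y+\varepsilon v)(x_\varepsilon)=(y+\varepsilon v)(x'_\varepsilon).\tag{9}$$
Since $v$ is Lipschitz, (4) forces $|x_\varepsilon-x'_\varepsilon|>r$ for small $\varepsilon$. Along a subsequence, $x_\varepsilon\to x$ and $x'_\varepsilon\to x'$, with $y(x)=y(x')$. Hence
$$r\le|x-x'|\le|x-y(x)|+|y(x')-x'|\le L\big(h(x)+h(x')\big).$$
By symmetry we may assume $h(x)\ge r/(2L)$.

Now push both points inwards by $P_\varepsilon=\mathrm{id}+\varepsilon h\nu$. By (8), for small $\varepsilon$ this map sends $\overline\Omega$ into itself, and $\operatorname{dist}(P_\varepsilon x_\varepsilon,\Gamma)\ge\varepsilon h(x_\varepsilon)$. The two pushed points remain at least $r/2$ apart. So (5) gives, for small $\varepsilon$,
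$$|y(P_\varepsilon x_\varepsilon)-y(P_\varepsilon x'_\varepsilon)|\ge c\,\varepsilon h(x_\varepsilon).$$
On the other hand, Taylor's formula gives $y\circ P_\varepsilon=(y+\varepsilon v)-\varepsilon u+o(\varepsilon)$ uniformly on $\overline\Omega$. By (9), the left-hand side therefore equals $\varepsilon|u(x_\varepsilon)-u(x'_\varepsilon)|+o(\varepsilon)$. Dividing by $\varepsilon$ and passing to the limit, we obtain
$$[u]_y\ge|u(x)-u(x')|\ge c\,h(x)\ge\delta.\qquad∎$$

**Proposition 4 (jump inequality).** *There is $C$ with the following property. If $y\in\mathcal K_M$, and $R\in V^*$ is nonnegative on all directions feasible at $y$, then*
$$|\langle R,z\rangle|\le C\,\|R\|_{V^*}\,[z]_y\qquad\text{for all }z\in V.$$

*Proof.* By Lemma 1, the set $\{h\,\nabla y\,\nu:y\in\mathcal K_M\}$ is compact in $X$. Cover it by finitely many balls of radius $\delta/4$ with centres $w_1,\dots,w_N\in V$. Given $y$, choose $w_i$ with $\|w_i-h\,\nabla y\,\nu\|_\infty<\delta/4$.

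If $[z]_y\le\delta/2$, then both $w_i+z$ and $w_i-z$ are feasible by Lemma 3. Hence
$$|\langle R,z\rangle|\le\langle R,w_i\rangle\le\|R\|_{V^*}\max_j\|w_j\|_V.$$
Scaling $z$ gives the claim, including the case $[z]_y=0$. ∎

## 4. Proof of the theorem

**Step 1: time discretisation.** Let $T/\tau$ be an integer, $f^k=f(k\tau)$ and $y^0=y_0\in\mathcal A$. For $k=1,\dots,T/\tau$, let $y^k$ minimise
$$\Phi_k(y)=E(y)+\frac1{2\tau}a_{y^{k-1}}(y-y^{k-1},y-y^{k-1})-(f^k,y)$$
over $\mathcal A$. A minimiser exists: by (3), a minimising sequence has bounded energy; the sublevel sets of $E$ are compact in $C^1$ by Lemma 1; and the other two terms are continuous in $C^1$.

Put $v^k=(y^k-y^{k-1})/\tau$. Add the inequalities $\Phi_k(y^k)\le\Phi_k(y^{k-1})$ and sum the load term by parts. Since $\sum_k\|f^k-f^{k-1}\|_{L^2}\le\|\dot f\|_{L^1(I;L^2)}$, estimate (3) gives, for every $n$,
$$\begin{aligned}E(y^n)+\frac\tau2\sum_{k=1}^na_{y^{k-1}}(v^k,v^k)&\le E(y_0)+(f^n,y^n)-(f^0,y_0)-\sum_{k=1}^n(f^k-f^{k-1},y^{k-1})\\&\le C\big(1+\max_kE(y^k)\big)^\beta.\end{aligned}$$
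As $\beta<1$, all $y^k$ lie in one set $\mathcal K_M$, with $M$ independent of $\tau$. Then (H3) and Lemma 2 give $\tau\sum_k\|v^k\|_{H^1}^2\le C$.

For $t\in((k-1)\tau,k\tau]$, put $\overline y_\tau(t)=y^k$, $\underline y_\tau(t)=y^{k-1}$ and $\overline f_\tau(t)=f^k$. At $t=0$ use the initial values. Let $y_\tau$ be the piecewise affine interpolant of the $y^k$. Let $R_\tau(t)\in V^*$ be the Gateaux derivative of $\Phi_k$ at $y^k$, that is,
$$\langle R_\tau,z\rangle=a_{\underline y_\tau}(\dot y_\tau,z)+\int_\Omega\varphi'(\nabla\overline y_\tau):\nabla z+\mathscr H'(\nabla^2\overline y_\tau)\cdot\nabla^2z\,dx-(\overline f_\tau,z).\tag{10}$$
By Lemma 1, (H2) and (3), we have $\|R_\tau(t)\|_{V^*}\le C(1+\|\dot y_\tau(t)\|_{H^1})$. By minimality, $R_\tau(t)$ is nonnegative on directions feasible at $\overline y_\tau(t)$. Proposition 4 therefore gives
$$|\langle R_\tau(t),z\rangle|\le g_\tau(t)\,[z]_{\overline y_\tau(t)}\qquad\text{for all }z\in V,\tag{11}$$
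with $g_\tau\ge0$ bounded in $L^2(I)$.

**Step 2: compactness.** The maps $y_\tau$ are bounded in $L^\infty(I;W^{2,p})\cap H^1(I;H^1)$. By Arzelà–Ascoli, a subsequence converges to some $y$ in $C(I;H^1)$ as $\tau\to0$. The maps $\overline y_\tau$ and $\underline y_\tau$ differ from $y_\tau$ by at most $C\sqrt\tau$ in $H^1$. Compactness of $W^{2,p}\subset C^1$ gives Ehrling's inequality $\|v\|_{C^1}\le\eta\|v\|_{W^{2,p}}+C_\eta\|v\|_{H^1}$ for every $\eta>0$. Therefore
$$\overline y_\tau(t),\ \underline y_\tau(t)\to y(t)\quad\text{in }C^1,\text{ uniformly in }t\in I.\tag{12}$$
Hence $y(0)=y_0$ and $y(t)\in\mathcal K_M$ for all $t$. This proves assertion 1. Since $y$ is bounded in $W^{2,p}$ and continuous in $H^1$, it belongs to $C_w(I;W^{2,p})\cap C(I;C^1)$.

Along a further subsequence,
$$\begin{aligned}\dot y_\tau&\rightharpoonup\dot y&&\text{in }L^2(I;H^1),&\qquad g_\tau&\rightharpoonup g&&\text{in }L^2(I),\\ \nabla^2\overline y_\tau&\rightharpoonup\nabla^2y&&\text{in }L^p(Q),&\qquad \mathscr H'(\nabla^2\overline y_\tau)&\rightharpoonup\chi&&\text{in }L^{p'}(Q).\end{aligned}$$

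**Step 3: convergence of the residual.** Take $z=\overline y_\tau(t)-y(t)\in V$ in (11) and integrate over $I$. The right-hand side tends to zero by (12), because $[z]_{\overline y_\tau}\le2\|z\|_\infty$. By (12) and the bounds of Step 1, so do the time integrals of all terms in (10) that do not involve $\mathscr H'$. Thus
$$\int_Q\mathscr H'(\nabla^2\overline y_\tau)\cdot(\nabla^2\overline y_\tau-\nabla^2y)\to0.$$
Now apply Minty's argument. For a tensor field $G\in L^p(Q)$ and $\lambda>0$, monotonicity of $\mathscr H'$ gives
$$\begin{aligned}0&\le\int_Q\big(\mathscr H'(\nabla^2\overline y_\tau)-\mathscr H'(\nabla^2y-\lambda G)\big)\cdot\big(\nabla^2\overline y_\tau-\nabla^2y+\lambda G\big)\\&\longrightarrow\lambda\int_Q\big(\chi-\mathscr H'(\nabla^2y-\lambda G)\big)\cdot G.\end{aligned}$$
Divide by $\lambda$ and let $\lambda\downarrow0$. Since $G$ is arbitrary, $\chi=\mathscr H'(\nabla^2y)$.

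For fixed $z$, the other terms of (10) converge by (12), the weak convergence of $\dot y_\tau$, and the uniform convergence $\overline f_\tau\to f$ in $L^2$. Consequently
$$\langle R_\tau(\cdot),z\rangle\rightharpoonup\langle R(\cdot),z\rangle\quad\text{in }L^2(I),\qquad\text{for every }z\in V.\tag{13}$$

**Step 4: the jump inequality in the limit.** Fix $z\in V$, and put $m_\tau(t)=[z]_{\overline y_\tau(t)}$ and $m(t)=[z]_{y(t)}$. By (7), the bounded function $m$ is upper semicontinuous, hence measurable. By (7), (12) and dominated convergence, $(m_\tau-m)^+\to0$ in $L^2(I)$. For every measurable $I'\subset I$, (11) and (13) give
$$\Big|\int_{I'}\langle R,z\rangle\,dt\Big|\le\limsup_{\tau\to0}\int_{I'}g_\tau\big(m+(m_\tau-m)^+\big)\,dt=\int_{I'}g\,m\,dt.$$
Let $z$ run through a countable dense subset of $V$. By continuity in $z$, we obtain, for all $t$ outside one null set,
$$|\langle R(t),z\rangle|\le g(t)\,[z]_{y(t)}\qquad\text{for all }z\in V.\tag{14}$$

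**Step 5: the reaction force.** Fix such a $t$. Since $[z]_{y(t)}\le2\|z\|_\infty$, the functional $R(t)$ extends uniquely to a continuous functional on $X$, and (14) remains valid on $X$. We have $X=C_0(U;\mathbb R^d)$ for the locally compact set $U=\overline\Omega\setminus\overline{\Gamma_D}$. The Riesz representation theorem gives a measure $\mu_t$ on $U$ that satisfies (1) and has total variation at most $2g(t)$.

By (14), $\mu_t$ annihilates every $z\in X$ that vanishes on the closed set $Z(y(t))\subset\Gamma$. So $\mu_t$ is concentrated on $Z(y(t))\cap U\subset S_t$. This proves assertion 2. On the exceptional null set of times, put $\mu_t=0$.

The function $t\mapsto\int z\cdot d\mu_t$ is measurable for $z\in V$, and hence for $z\in X$. Applying this to $\min\{1,jh\}\,z$ and letting $j\to\infty$ gives measurability for every $z\in C(\overline\Omega)$. The space $W^{2-1/p,p}(\Gamma_N)$ is a quotient of $W^{2,p}$. It is therefore separable and reflexive, and its norm controls the supremum norm on $\Gamma_N$. By Pettis' theorem, $\mathfrak s$ is strongly measurable with values in its dual, and $\|\mathfrak s(t)\|\le Cg(t)$. This proves assertion 3. ∎

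## 5. Complement: the force is frictionless and balanced

This section is not needed for the theorem. It shows that the shorter proof also recovers the mechanical properties of the self-contact force obtained in [1].

**Proposition 5.** *For a.e. $t$, the solution constructed above has the following properties.*

*(a) Action equals reaction: $\int\psi(y(t,x))\cdot d\mu_t(x)=0$ for every $\psi\in C(\mathbb R^d;\mathbb R^d)$ vanishing on $\Gamma_D$.*

*(b) If $\Gamma$ is $C^1$, then $\mu_t=-(\nabla y(t))^{-\top}\mathbf n\,\sigma_t$ for a finite nonnegative measure $\sigma_t$.*

*Proof.* (a) We have $\psi\circ y(t)\in X$ and $[\psi\circ y(t)]_{y(t)}=0$. Apply (14).

(b) Let $\nu$ be any continuous field on $\overline\Omega$ with $\nu\cdot\mathbf n<0$ on $\Gamma$. After multiplication by a positive constant, it satisfies (8). By (11), $R_\tau(t)$ extends to $X$ with norm at most $2g_\tau(t)$. By Lemma 3, every $v\in V$ uniformly close to $h\,\nabla\overline y_\tau(t)\,\nu$ is feasible at $\overline y_\tau(t)$. Hence
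$$\langle R_\tau(t),h\,\nabla\overline y_\tau(t)\,\nu\rangle\ge0.$$
These test fields converge uniformly to $h\,\nabla y\,\nu\in C(I;X)$, which is a uniform limit of $V$-valued step functions. So (13) lets us pass to the limit after integrating over any measurable $I'\subset I$. We obtain
$$\int h\,(\nabla y(t)\,\nu)\cdot d\mu_t\ge0\qquad\text{for a.e. }t.$$
Let $\nu$ run through a countable dense set of such fields. Outside one null set of times, the inequality then holds for all continuous $\nu$ with $\nu\cdot\mathbf n\le0$ on $\Gamma$.

Recall that $h>0$ on $U$. Tangential fields, taken with both signs, show that $(\nabla y(t))^\top\mu_t$ has no tangential part. Fields equal to $-\theta\mathbf n$ on $\Gamma$, with $\theta\ge0$, show that its normal part is nonpositive. This is (b). ∎

## References

[1] A. Češík, G. Gravina, M. Kampschulte, *Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision*, Calc. Var. Partial Differential Equations 63 (2024), Paper 55; arXiv:2212.00705.

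[2] A. Češík, G. Gravina, M. Kampschulte, *Inertial (self-)collisions of viscoelastic solids with Lipschitz boundaries*, Adv. Calc. Var., doi:10.1515/acv-2024-0006; arXiv:2312.00431.

[3] P. G. Ciarlet, *An Introduction to Differential Geometry with Applications to Elasticity*, Springer, 2005.

[4] P. G. Ciarlet, J. Nečas, *Injectivity and self-contact in nonlinear elasticity*, Arch. Ration. Mech. Anal. 97 (1987), 171–188.

[5] T. J. Healey, S. Krömer, *Injective weak solutions in second-gradient nonlinear elasticity*, ESAIM Control Optim. Calc. Var. 15 (2009), 863–871.

[6] S. Krömer, T. Roubíček, *Quasistatic viscoelasticity with self-contact at large strains*, J. Elasticity 142 (2020), 433–445; arXiv:1904.02423.

[7] S. Krömer, J. Valdman, *Global injectivity in second-gradient nonlinear elasticity and its approximation with penalty terms*, Math. Mech. Solids 24 (2019); arXiv:1811.12049.

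[8] A. Mielke, T. Roubíček, *Thermoviscoelasticity in Kelvin–Voigt rheology at large strains*, Arch. Ration. Mech. Anal. 238 (2020), 1–45.

[9] P. Neff, *On Korn's first inequality with non-constant coefficients*, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002), 221–243.

[10] J. A. Nitsche, *On Korn's second inequality*, RAIRO Anal. Numér. 15 (1981), 237–248.

[11] A. Z. Palmer, *Variations of deformations with self-contact on Lipschitz domains*, Set-Valued Var. Anal. 27 (2019), 807–818.

[12] A. Z. Palmer, T. J. Healey, *Injectivity and self-contact in second-gradient nonlinear elasticity*, Calc. Var. Partial Differential Equations 56 (2017), Paper 114.

[13] W. Pompe, *Korn's first inequality with variable coefficients and its generalization*, Comment. Math. Univ. Carolin. 44 (2003), 57–70.

Section and theorem numbers in [1], [2] and [6] refer to the arXiv versions.
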